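\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}[1]{\medskip\paragraph{{\bf #1}}}

\title{The level four braid group, one strand at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brendle and Margalit proved that the level four congruence subgroup of the
braid group is generated by squares of pure braids, and also by squares of Dehn
twists. We give a short proof by showing that all three groups consist of the
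pure braids with even linking numbers. The argument treats every number of
strands in the same way. It uses neither the symplectic group nor the
presentation of the pure braid group.
\end{abstract}

\maketitle

\section{Introduction}

Setting $t=-1$ in the unreduced Burau representation of the braid group $\B_n$
gives the integral Burau representation $\rho : \B_n \to \GL_n(\Z)$. The braids
$b$ with $\rho(b) \equiv I \pmod m$ form the level $m$ congruence subgroup
$\B_n[m]$. Brendle's lecture notes \cite{brendle} survey these groups.

We identify $\B_n$ with the mapping class group $\Mod(D_n)$ of a disk with $n$
marked points. Write $\T_n[m]$ for the subgroup generated by the $m$th powers of
all Dehn twists, $\PB_n$ for the pure braid group, and $\PB_n^2$ for the
subgroup generated by the squares of all pure braids. Theorems of Arnol'd
\cite{arnold} and Artin \cite{artin} give $\B_n[2] = \PB_n = \T_n[1]$. Our
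purpose is to give a short proof of the corresponding statement at level four,
which is due to Brendle and Margalit \cite{BM}.

\begin{main}
The groups $\B_n[4]$, $\PB_n^2$, and $\T_n[2]$ coincide for every $n \geq 1$.
\end{main}

We compare each of the three groups with a fourth, the group $\E_n$ of pure
braids whose pairwise linking numbers are all even. In Section~\ref{sec:four} we
show that $\B_n[4]=\E_n$ by following a label in $\Z/4$ along each strand. In
Section~\ref{sec:twists} we show that $\T_n[2]=\PB_n^2=\E_n$ by removing one
strand at a time. Besides the identification $\B_n \cong \Mod(D_n)$, we quote
only two textbook facts: the Birman exact sequence, and the formula for pushing
a point around a simple loop.

The original proof uses these two facts and a good deal more. For the equality
$\B_n[4]=\PB_n^2$, it uses Arnol'd's theorem, generators for the level two
subgroup of $\Sp_{2g}(\Z)$, a surjectivity theorem of A'Campo \cite{acampo}, and
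a dimension count in $\mathfrak{sp}_{2g}(\Z/2)$. The last three have to be
redone for a vector stabilizer when $n$ is even \cite[Section 3]{BM}. For the
equality $\PB_n^2=\T_n[2]$, it uses the abelianization of $\PB_n$ and shows that
$\T_n[2]$ contains the commutator subgroup. This requires the squared lantern
relation, a classification of pairs of Artin generators up to conjugacy, and a
further relation for the pairs whose curves meet four times
\cite[Section 4]{BM}. None of these steps is needed here. The reason the second
half becomes short is that the induction only ever compares two pushes of the
\emph{same} marked point, and such pushes commute modulo $\T_n[2]$ for an
evident reason.

\medskip

\noindent \emph{Related results.}
Both halves of the proof have antecedents. The calculation in
Section~\ref{sec:four} is the braid version of one by Przytycki
\cite[Proposition 4.3]{przytycki}, who showed that the group of Fox
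$4$-colorings of a link is determined by the linking numbers modulo $2$. That
the Burau matrix carries information about linking numbers was shown by
Stoimenow \cite{stoimenow}. Shimizu and Yaguchi \cite[Theorem 1]{SY} expressed
the derivative at $t=1$ of the Burau matrix of a pure braid in terms of its
linking numbers, and Proposition~\ref{prop:four} can also be deduced from their
formula.

In Section~\ref{sec:twists} we use the fact that two standard loops and their
product are all simple. Brendle and Margalit use the same three loops to derive
the squared lantern relation in $D_3$ \cite[Proposition 4.2]{BM}. What we add is
to apply this fact to an entire point pushing subgroup and then to induct, with
linking numbers as the bridge to the Burau representation.

For odd $n$ the equality $\B_n[4]=\PB_n^2$ goes back to Yu \cite{yu}. Nakamura
\cite{nakamura} gave a normal generating set for $\B_n[4]$. Banerjee and Huxford
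\cite{BH} gave normal generating sets for $\B_n[m]$ for all $m$ when $n \geq 5$,
and for $m \leq 5$ when $n<5$. Their result yields another proof that
$\B_n[4] \subseteq \T_n[2]$, but it rests on the much deeper description of
$\ker \rho$ by Brendle, Margalit, and Putman \cite{BMP}.


\section{The Burau representation and linking numbers}
\label{sec:back}

This section fixes conventions. We take $D_n \subset \C$ to be a round disk with
marked points $p_1 < \dots < p_n$ on the real axis. A braid is a motion of these
points, and its $i$th strand is the path $p_i(s)$ starting at $p_i$. The
generator $\sigma_k$ exchanges $p_k$ and $p_{k+1}$ counterclockwise. Diagrams
are drawn with time running upward. At a crossing the two points have the same
real part, and the one with the larger imaginary part passes under. Braids,
mapping classes, and loops are all composed from right to left.

\subsection{The Burau representation}
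\label{sec:burau}
By definition,
\[
\rho(\sigma_k) = I_{k-1} \oplus
\left(\begin{smallmatrix} 2 & -1 \\ 1 & \phantom{-}0 \end{smallmatrix}\right)
\oplus I_{n-k-1}.
\]
So $\rho(\sigma_k)$ acts on the $k$th and $(k+1)$st coordinates of a column
vector by $(x,y) \mapsto (2x-y,x)$, and its inverse acts by
$(x,y) \mapsto (y,2y-x)$. As Figure~\ref{fig:cross} shows, both are instances of
the rule for Fox colorings:
\begin{quote}
\emph{A strand keeps its label when it passes over another. When a strand
labeled $y$ passes under a strand labeled $x$, its label becomes $2x-y$.}
\end{quote}
If we label the bottom of a diagram for $b$ with the coordinates of a vector $v$
and apply this rule at each crossing, then we read $\rho(b)v$ at the top.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.2,thick]
\draw (1,0) node[below] {$y$} -- (0.6,0.4);
\draw[->] (0.4,0.6) -- (0,1) node[above] {$2x-y$};
\draw[->] (0,0) node[below] {$x$} -- (1,1) node[above] {$x$};
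\begin{scope}[xshift=3.5cm]
\draw (0,0) node[below] {$x$} -- (0.4,0.4);
\draw[->] (0.6,0.6) -- (1,1) node[above] {$2y-x$};
\draw[->] (1,0) node[below] {$y$} -- (0,1) node[above] {$y$};
\end{scope}
\end{tikzpicture}
\caption{The actions of $\sigma_k$ and $\sigma_k^{-1}$ on labels}
\label{fig:cross}
\end{figure}

\subsection{Linking numbers}
\label{sec:link}
For a pure braid $b$ and $i \neq j$, the linking number $\ell_{ij}(b)$ is the
winding number about $0$ of the loop $p_i(s)-p_j(s)$. Each $\ell_{ij}$ is a
homomorphism $\PB_n \to \Z$ that depends only on strands $i$ and $j$. Thus
\[
\E_n = \{ b \in \PB_n \mid \ell_{ij}(b) \text{ is even for all } i \neq j \}
\]
is a subgroup. Strand $i$ passes under strand $j$ exactly when $p_i(s)-p_j(s)$
crosses the positive imaginary axis. The number of such crossings in any diagram
for $b$ therefore has the same parity as $\ell_{ij}(b)$.


\section{Level four versus even linking}
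\label{sec:four}

We begin with the group $\B_n[4]$.

\begin{proposition}
\label{prop:four}
The groups $\B_n[4]$ and $\E_n$ are equal for all $n \geq 1$.
\end{proposition}

\begin{proof}
Fix a diagram for $b \in \B_n$, and let $u_{ij}$ be the number of times that
strand $i$ passes under strand $j$. Label the diagram as in
Section~\ref{sec:burau}, starting from a vector $v \in (\Z/4)^n$.

Passing under a strand labeled $x$ adds $2(x-y)$ to the label $y$. This change
is even, so every label on strand $i$ has the parity of $v_i$. But the element
$2(x-y)$ of $\Z/4$ depends only on the parities of $x$ and $y$. Hence each
passage of strand $i$ under strand $j$ adds exactly $2(v_j-v_i)$, and strand $i$
reaches the top with the label
\begin{equation}
\label{eq:label}
v_i + 2\sum_{j \neq i} u_{ij}(v_j-v_i).
\end{equation}

In particular $\rho(b)$ reduces modulo $2$ to the permutation matrix of $b$, and
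so $\B_n[4] \subseteq \PB_n$. Now suppose that $b$ is pure. Then
\eqref{eq:label} is the $i$th coordinate of $\rho(b)v$, and
$u_{ij} \equiv \ell_{ij}(b) \pmod 2$ by Section~\ref{sec:link}. If every
$\ell_{ij}(b)$ is even, then $\rho(b)v=v$ for all $v$. If some $\ell_{ij}(b)$ is
odd, then the $ij$-entry of $\rho(b)$ is $2$ modulo $4$. Thus $b \in \B_n[4]$ if
and only if $b \in \E_n$.
\end{proof}


\section{Squares of twists versus even linking}
\label{sec:twists}

The Main Theorem is an immediate consequence of Proposition~\ref{prop:four} and
the next statement.

\begin{proposition}
\label{prop:twists}
The groups $\T_n[2]$, $\PB_n^2$, and $\E_n$ are equal for all $n \geq 1$.
\end{proposition}

We first handle braids in which only one point moves. Note that $\T_n[2]$ is
normal in $\B_n$, because a conjugate of a Dehn twist is a Dehn twist.

\p{Point pushing}
Let $n \geq 2$, and let $D_n'$ be the disk with $p_1,\dots,p_{n-1}$ removed. For
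$\gamma \in \pi_1(D_n',p_n)$, let $\Psi(\gamma)$ be the pure braid in which
$p_n$ travels along $\gamma$ while the other points stand still. This defines a
homomorphism $\Psi : \pi_1(D_n',p_n) \to \PB_n$. Let $F : \PB_n \to \PB_{n-1}$
be the homomorphism that forgets $p_n$. The two facts we quote are the
following.
\begin{enumerate}
\item[(A)] The kernel of $F$ is the image of $\Psi$
\cite[Theorem 4.6 and Section 9.3]{primer}.
\item[(B)] If $\gamma$ is a simple loop, then $\Psi(\gamma)=T_cT_d^{-1}$, where
$T_c$ and $T_d$ are the Dehn twists about the two boundary curves of an annular
neighborhood of $\gamma$ in $D_n'$ \cite[Fact 4.7]{primer}.
\end{enumerate}

\begin{lemma}
\label{lem:push}
If $\gamma \in \pi_1(D_n',p_n)$ has even winding number about each of
$p_1,\dots,p_{n-1}$, then $\Psi(\gamma) \in \T_n[2]$.
\end{lemma}

\begin{proof}
Choose disks $\Delta_1,\dots,\Delta_{n-1}$ that meet pairwise only at $p_n$,
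where $\Delta_i$ has $p_n$ on its boundary and $p_i$ in its interior. Their
counterclockwise boundaries $\gamma_1,\dots,\gamma_{n-1}$ freely generate
$\pi_1(D_n',p_n)$, and the exponent sum of $\gamma_i$ in $\gamma$ is the winding
number of $\gamma$ about $p_i$. Each $\gamma_i$ is simple. For $i \neq j$ the
product $\gamma_i\gamma_j$ also has a simple representative, namely the boundary
of the disk obtained from $\Delta_i \cup \Delta_j$ by filling in, near $p_n$,
the appropriate one of the two gaps between them; see Figure~\ref{fig:loops}.

The curves $c$ and $d$ in (B) are disjoint, so the square of the push along a
simple loop is $T_c^2T_d^{-2} \in \T_n[2]$. The images $g_i$ of the
$\Psi(\gamma_i)$ in $\PB_n/\T_n[2]$ therefore satisfy
\[
g_i^2 = 1 \qquad \text{and} \qquad (g_ig_j)^2=1.
\]
It follows that the $g_i$ commute, and that any word in the $g_i$ with even
exponent sums is trivial. The image of $\Psi(\gamma)$ is such a word.
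\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1,thick]
\draw (0,0) .. controls (2.2,1) and (0.8,2.4) .. (0,0);
\draw (0,0) .. controls (-0.8,2.4) and (-2.2,1) .. (0,0);
\fill (0,0) circle (1.6pt) node[below] {$p_n$};
\fill (0.82,1.0) circle (1.4pt) node[below] {$p_j$};
\fill (-0.82,1.0) circle (1.4pt) node[below] {$p_i$};
\node at (1.55,1.25) {$\gamma_j$};
\node at (-1.55,1.25) {$\gamma_i$};
\begin{scope}[xshift=4.8cm]
\draw (0,0) .. controls (2.2,1) and (1,2.3) .. (0.2,0.75)
  .. controls (0.1,0.55) and (-0.1,0.55) .. (-0.2,0.75)
  .. controls (-1,2.3) and (-2.2,1) .. (0,0);
\fill (0,0) circle (1.6pt) node[below] {$p_n$};
\fill (0.82,1.0) circle (1.4pt) node[below] {$p_j$};
\fill (-0.82,1.0) circle (1.4pt) node[below] {$p_i$};
\node at (1.8,1.25) {$\gamma_i\gamma_j$};
\end{scope}
\end{tikzpicture}
\caption{The loops $\gamma_i$ and $\gamma_j$, and a simple representative of
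their product}
\label{fig:loops}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:twists}]
Dehn twists are pure braids and the $\ell_{ij}$ are homomorphisms, so
\[
\T_n[2] \subseteq \PB_n^2 \subseteq \E_n.
\]
We prove $\E_n \subseteq \T_n[2]$ by induction on $n$. The group $\B_1$ is
trivial, so let $n \geq 2$ and let $b \in \E_n$.

Forgetting a strand does not change the linking numbers of the others. Hence
$F(b) \in \E_{n-1}$, and by induction $F(b)$ is a product of elements
$T_c^{\pm 2}$ with $c$ a curve in $D_{n-1}$. We may choose these curves to avoid
$p_n$. The same product, read in $D_n$, is then an element $h \in \T_n[2]$ with
$F(h)=F(b)$. By (A), we have $h^{-1}b=\Psi(\gamma)$ for some $\gamma$.

Since $h$ and $b$ lie in $\E_n$, so does $\Psi(\gamma)$. The linking number
$\ell_{ni}(\Psi(\gamma))$ is the winding number of $\gamma$ about $p_i$, so all
of these winding numbers are even. Lemma~\ref{lem:push} gives
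$\Psi(\gamma) \in \T_n[2]$, and therefore $b = h\,\Psi(\gamma) \in \T_n[2]$.
\end{proof}

\end{document}
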